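# A short proof of differentiability and uniqueness for the entropic pressure of repeated quantum measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benoist, Jakšić, Pautrat and Pillet showed that, under a gluing assumption, the entropic pressure of a repeated quantum measurement process is differentiable on $]0,1[$ and has exactly one equilibrium measure at each point. We give a short, self-contained proof. A count of finite words rules out a corner of the pressure, and uniqueness follows from this. No ergodic theorem or mixing estimate is needed. The Fluctuation Theorems are recovered as consequences.

## 1 Introduction

### 1.1 Historical perspective

Landau and Lifshitz [LL, §163] explained why two phases cannot coexist in one dimension: a wall between them costs a bounded amount of energy and can be put in arbitrarily many places. In dynamics, uniqueness of equilibrium is usually proved in another way, introduced by Bowen [Bo] in 1974. One constructs a measure with two-sided Gibbs bounds, proves that it is ergodic, and shows that no equilibrium measure is singular to it. Feng [Fe2, Theorem 5.5] carried this scheme over to submultiplicative weights with a gluing property; see also [KR]. Benoist, Jakšić, Pautrat and Pillet [BJPP] used it for their main theorem on the entropy production of repeated measurements.

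In that approach, differentiability of the pressure comes last. In [BJPP] it follows from uniqueness, the subadditive variational principle [CFH] and a formula for one-sided derivatives [Fe1]. For matrix products, Feng and Lau [FL] derive it from the ergodic Gibbs measure, the Shannon–McMillan–Breiman theorem and a theorem of Heurteaux [He]. A global large deviation principle was later proved under weaker assumptions in [CJPS], but that theorem asserts neither differentiability nor uniqueness.

Here the order is reversed. We prove differentiability first, by a form of the Landau–Lifshitz argument that involves only finite sums. The same argument, applied to the number of occurrences of a word, gives uniqueness.

### 1.2 Setting

Let $\mathcal A$ be a finite alphabet, $\Omega_T=\mathcal A^T$ and $\Omega_{\rm fin}=\bigcup_{T\ge0}\Omega_T$. The length of a word $u$ is $|u|$. We write $\mathcal P_\phi$ for the set of shift-invariant probability measures on $\mathcal A^{\mathbb N}$. By Kolmogorov's theorem, these are the functions $\mathbb Q:\Omega_{\rm fin}\to[0,1]$ which equal $1$ on the empty word and satisfy
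$$
\sum_{a\in\mathcal A}\mathbb Q(za)=\mathbb Q(z)=\sum_{a\in\mathcal A}\mathbb Q(az).\tag{1.1}
$$
The set $\mathcal P_\phi$ is compact for pointwise convergence.

Consider an instrument on a finite-dimensional Hilbert space, that is, a family $\{\Phi_a\}_{a\in\mathcal A}$ of completely positive maps whose sum $\Phi$ is unital. Let $\rho$ be a density matrix.

> **Assumption (A)** $\rho>0$ and $\Phi^*[\rho]=\rho$.

The outcomes of repeated measurements have the law $\mathbb P\in\mathcal P_\phi$ given by
$$
\mathbb P(u)=\operatorname{tr}(\rho\,\Phi_u[\mathbf 1]),\qquad \Phi_u=\Phi_{u_1}\circ\dots\circ\Phi_{u_T}.
$$
Fix an involution $\theta$ of $\mathcal A$ and put $\Theta u=\theta(u_T)\cdots\theta(u_1)$. The reversal of $\mathbb Q\in\mathcal P_\phi$ is $\widehat{\mathbb Q}=\mathbb Q\circ\Theta\in\mathcal P_\phi$.

> **Assumption (B)** $\mathbb P$ and $\widehat{\mathbb P}$ are positive on the same set of words, denoted $\Omega^+$.

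As in [BJPP], both assumptions are in force throughout.

### 1.3 Two remarks

**Remark 1.** The theorems below are those of [BJPP], and Proposition 2.3 is essentially Feng's. The contribution is the proof, and several of its ingredients have precedents.

- The partition function bound in Lemma 3.1 is standard [Bo, FL, KR], as is the averaging used for existence.
- Step 1 of Section 3.1 is a second moment estimate of Paley–Zygmund type. The underlying idea, that multiplicative bounds force the one-sided slopes to carry positive mass, goes back to Heurteaux [He].
- Step 2 is the moving wall of [LL]. Its closest rigorous precedent is the work of Pavlov [Pa], who glues orbit segments typical for two ergodic equilibrium measures.
- Deducing uniqueness from differentiability is classical [Ru].

What we have not found in the literature is the direct combination of the two steps. It replaces the two ergodic measures by two slopes of a convex function, and so removes the ergodic theory from the argument.

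**Remark 2.** The proof of the main theorem dispenses with five components of the proof in [BJPP]: the lower Gibbs bound, the mixing estimate for Borel sets, the absolute continuity argument, the general subadditive variational principle, and the formula for one-sided derivatives. It also avoids the ergodic theorems and the ergodic decomposition on which arguments with typical words rely. It uses only Fekete's lemma, Jensen's inequality, (1.1), and elementary properties of entropy and convex functions.

### 1.4 Organization

Section 2 states the results. The main theorem is Theorem 2.1, and its whole proof occupies Section 3 up to the end of Section 3.3. The extension to all real parameters is proved in Section 3.4, and the large deviation statements in Section 4.

## 2 Results

### 2.1 Entropies and pressure

We use the conventions $\log0=-\infty$ and $0\cdot\infty=0$. The entropy production of $u\in\Omega^+$ is $\sigma(u)=\log(\mathbb P(u)/\widehat{\mathbb P}(u))$, and we set $\sigma=0$ outside $\Omega^+$. Let
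$$
w_\alpha=\mathbb P\,\mathrm e^{-\alpha\sigma},\qquad e_T(\alpha)=\log\sum_{u\in\Omega_T}w_\alpha(u),\qquad e(\alpha)=\limsup_{T\to\infty}\frac1Te_T(\alpha).
$$
Thus $w_\alpha=\mathbb P^{1-\alpha}\widehat{\mathbb P}^{\alpha}$ on $\Omega^+$. The *entropic pressure* $e$ is convex and $e(0)=0$. The substitution $u\mapsto\Theta u$ gives $e(1-\alpha)=e(\alpha)$.

For $\mathbb Q\in\mathcal P_\phi$, let $h_\phi(\mathbb Q)$ be the Kolmogorov–Sinai entropy, and put
$$
\varsigma(\mathbb Q)=-\lim_{T\to\infty}\frac1T\sum_{u\in\Omega_T}\mathbb Q(u)\log\mathbb P(u),\qquad
f_\alpha(\mathbb Q)=h_\phi(\mathbb Q)-(1-\alpha)\varsigma(\mathbb Q)-\alpha\varsigma(\widehat{\mathbb Q}).
$$
The limit exists in $[0,\infty]$ by (3.4) below and Fekete's lemma. If $\mathbb Q$ charges a word outside $\Omega^+$, we set $f_\alpha(\mathbb Q)=-\infty$; for $\alpha\in[0,1]$ this agrees with the formula. In [BJPP], $f_\alpha(\mathbb Q)$ is written $f(\mathbb Q^{(\alpha)})$. The set of equilibrium measures is
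$$
\mathcal P_{\rm eq}(\alpha)=\{\mathbb Q\in\mathcal P_\phi\mid f_\alpha(\mathbb Q)=e(\alpha)\}.
$$

### 2.2 Differentiability on $]0,1[$

> **Assumption (C)** There are $\tau\ge0$ and $C_\tau>0$ such that, for all words $u,v$, some word $\xi$ with $|\xi|\le\tau$ satisfies
> $$\mathbb P(u\xi v)\widehat{\mathbb P}(u\xi v)\ge C_\tau\,\mathbb P(u)\mathbb P(v)\widehat{\mathbb P}(u)\widehat{\mathbb P}(v).$$

The following statement contains [BJPP, Theorem 2.5].

**Theorem 2.1.** *Assume* (C).

1. *For $\alpha\in[0,1]$, $e(\alpha)$ is a finite limit and equals $\max_{\mathcal P_\phi}f_\alpha$. The set $\mathcal P_{\rm eq}(\alpha)$ has exactly one element $\mathbb Q_\alpha$, and $\mathbb Q_\alpha$ is ergodic.*
2. *The function $e$ is differentiable on $]0,1[$, with $e'(\alpha)=\varsigma(\mathbb Q_\alpha)-\varsigma(\widehat{\mathbb Q}_\alpha)$.*

We derive it from two propositions about words. A *weight* is a function $w:\Omega_{\rm fin}\to[0,\infty[$ that is positive on at least one letter. For a set of words $E$, write $w(E)=\sum_{u\in E}w(u)$. A *gluing* assigns to each pair of words a word $u*v=u\xi v$, where $\xi$ may depend on $u,v$ and $|\xi|\le\tau$ for a fixed integer $\tau$. Given a gluing and $K\ge1$, we call $w$ *$K$-regular* if
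$$
w(uv)\le K\,w(u)w(v),\qquad w(u)w(v)\le K\,w(u*v)\tag{2.1}
$$
for all $u,v$. For such a weight and $\mathbb Q\in\mathcal P_\phi$, define
$$
p(w)=\lim_{T\to\infty}\frac1T\log w(\Omega_T),\qquad
F_w(\mathbb Q)=\lim_{T\to\infty}\frac1T\sum_{u\in\Omega_T}\mathbb Q(u)\log\frac{w(u)}{\mathbb Q(u)},
$$
where terms with $\mathbb Q(u)=0$ are omitted. Both limits exist by Lemma 3.1.

**Proposition 2.2.** *Let $w$ be a weight and $X:\Omega_{\rm fin}\to\mathbb R$. Suppose that, for one gluing and one constant $K$, the weight $w\mathrm e^{tX}$ is $K$-regular for all $t$ near $0$, and that*
$$
|X(u*v)-X(u)-X(v)|\le K\quad\text{whenever }w(u)w(v)>0.\tag{2.2}
$$
*Then $t\mapsto p(w\mathrm e^{tX})$ is differentiable at $0$.*

**Proposition 2.3.** *If $w$ is $K$-regular, then exactly one $\mathbb Q\in\mathcal P_\phi$ satisfies $F_w(\mathbb Q)=p(w)$. This measure is ergodic.*

**Remark.** The instrument is used only to obtain a bound $\mathbb P(uv)\le\mathrm{const}\cdot\mathbb P(u)\mathbb P(v)$. As in [BJPP], the theorems therefore apply to any $\mathbb P\in\mathcal P_\phi$ satisfying this bound in place of (A).

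### 2.3 Full thermodynamic formalism

> **Assumption (D)** There is $D_0>0$ such that $\mathbb P(uv)\ge D_0\,\mathbb P(u)\mathbb P(v)$ for all words $u,v$.

Under (D), $-\log\mathbb P(u)\le\mathrm{const}\cdot|u|$ on $\Omega^+$. Hence $\varsigma(\mathbb Q)$ and $\varsigma(\widehat{\mathbb Q})$ are finite when $\mathbb Q$ vanishes outside $\Omega^+$, and $f_\alpha$ is defined for every real $\alpha$. The same two propositions give [BJPP, Theorem 2.8].

**Theorem 2.4.** *Under* (D), *both parts of Theorem 2.1 hold for all $\alpha\in\mathbb R$.*

### 2.4 Large deviations

The mean entropy production rate and the rate function are
$$
\mathrm{ep}=\lim_{T\to\infty}\frac1T\sum_{u\in\Omega_T}\mathbb P(u)\sigma(u)=-f_1(\mathbb P)\in[0,\infty],\qquad
I(s)=\sup_{\alpha\in\mathbb R}\,(-\alpha s-e(\alpha)).
$$
The symmetry of $e$ gives the fluctuation relation $I(-s)=I(s)+s$. Let $\mu_T$ be the law of $\sigma/T$ on $\Omega_T$ under $\mathbb P$.

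**Theorem 2.5.**

1. *Under* (C), *every open set $O\subset\,]-\mathrm{ep},\mathrm{ep}[$ satisfies*
$$
\lim_{T\to\infty}\frac1T\log\mu_T(O)=-\inf_OI.\tag{2.3}
$$
2. *Under* (D), *$(\mu_T)$ satisfies the large deviation principle on $\mathbb R$ with rate $I$. In particular, (2.3) holds for every open $O$ with $\inf_OI=\inf_{\overline O}I$.*

**Remark.** In [BJPP, Theorem 2.11(2)], the identity (2.3) is stated under (D) for all open sets. Some restriction is needed at the boundary of $\{I<\infty\}$. Take $\theta=\mathrm{id}$ and the stationary Markov chain on $\{1,2,3\}$ with
$$
[\mathbb P(ab)]_{a,b}=\frac1{32}\begin{pmatrix}1&2&6\\1&1&7\\7&6&1\end{pmatrix}.
$$
It arises from $\rho=\operatorname{diag}(\mathbb P(b))_b$ and $\Phi_a[B]=B_{aa}\operatorname{diag}(\mathbb P(ba)/\mathbb P(b))_b$, and it satisfies (A), (B) and (D).

Here $\sigma$ is a sum of antisymmetric edge terms, whose total around the cycle $1231$ is $3s_0=\log(49/18)$. Thus $\sigma(u)\le s_0|u|+\mathrm{const}$, and $I=\infty$ on $O=\,]s_0,\infty[$. However, $\sigma((123)^k12)=3ks_0+\log2>(3k+2)s_0$. Hence $\limsup T^{-1}\log\mu_T(O)>-\infty$, and (2.3) fails for this $O$.

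## 3 Differentiability and uniqueness: Proofs

We begin with the standard consequences of (2.1).

**Lemma 3.1.** *Let $w$ be $K$-regular. Put $Z_T=w(\Omega_T)$ and $L=K+K^2\sum_{j=0}^\tau Z_j$.*

1. *The limit $p(w)$ exists and is finite, and $L^{-1}\le Z_T\,\mathrm e^{-Tp(w)}\le L$ for all $T\ge0$.*
2. *The limit $F_w(\mathbb Q)$ exists in $[-\infty,p(w)]$. It is affine and upper semicontinuous in $\mathbb Q$.*

**Proof.** (1) The first inequality in (2.1) gives $Z_{S+T}\le KZ_SZ_T$. The gluing is injective on $\Omega_S\times\Omega_T$, because $u$ and $v$ are the first $S$ and the last $T$ letters of $u*v$. Therefore
$$
Z_SZ_T\le K\sum_{j=0}^\tau Z_{S+T+j}\le LZ_{S+T}.
$$
Since $Z_1>0$, every $Z_T$ is positive, and $p(w)$ exists by Fekete's lemma. Iteration gives $L^{-k}Z_T^k\le Z_{kT}\le L^kZ_T^k$. Take $k$-th roots and let $k\to\infty$.

(2) Put $a_T=\sum_{u\in\Omega_T}\mathbb Q(u)\log(w(u)/\mathbb Q(u))$. Jensen's inequality gives $a_T\le\log Z_T$. By (2.1) and the subadditivity of entropy, $a_T+\log K$ is subadditive. Hence $F_w(\mathbb Q)=\inf_{T\ge1}(a_T+\log K)/T$, an infimum of upper semicontinuous functions. It is affine because $h_\phi$ is. $\square$

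### 3.1 Proof of Proposition 2.2

Write $p(t)=p(w\mathrm e^{tX})$. Replacing $w(u)$ by $\mathrm e^{-p(0)|u|}w(u)$ and $K$ by $K\mathrm e^{\tau|p(0)|}$, we may assume that $p(0)=0$. The constant in Lemma 3.1 stays bounded for $t$ near $0$. So there is $L\ge1$ such that, for these $t$ and all $T$,
$$
L^{-1}\mathrm e^{Tp(t)}\le\sum_{u\in\Omega_T}w(u)\mathrm e^{tX(u)}\le L\,\mathrm e^{Tp(t)}.\tag{3.1}
$$
The function $p$ is finite and convex near $0$. Let $x_-\le x_+$ be its left and right derivatives at $0$.

**Step 1: each slope carries a fixed amount of weight.** For $\delta>0$, let
$$
G_T^\pm=\{u\in\Omega_T\mid w(u)>0,\ |X(u)-x_\pm T|<\delta T\}.
$$
We claim that
$$
w(G_T^\pm)\ge c:=\frac1{64L^3}\quad\text{for all large }T.\tag{3.2}
$$
The point is that $c$ does not depend on $\delta$.

Put $R=16L^2$, $s=\pm\delta^{-1}\log R$ and $y(u)=\mathrm e^{s(X(u)/T-x_\pm)}$. The condition $|X(u)-x_\pm T|<\delta T$ then reads $R^{-1}<y(u)<R$. For $k=0,1,2$, the definition of $x_\pm$ gives $Tp(ks/T)\to ksx_\pm$. Hence (3.1) at $t=ks/T$ shows that, for large $T$,
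$$
\frac1{2L}\le\sum_{u\in\Omega_T}w(u)y(u)^k\le2L,\qquad k=0,1,2.
$$
Every $y>0$ satisfies $y\le R\,\mathbf 1_{\{R^{-1}<y<R\}}+(1+y^2)/R$. Summing this against $w$ gives
$$
\frac1{2L}\le R\,w(G_T^\pm)+\frac{4L}R=R\,w(G_T^\pm)+\frac1{4L},
$$
which is (3.2).

**Step 2: two slopes would produce too much weight.** Suppose that $d=x_+-x_->0$. Fix an integer $N\ge2$ and take $\delta=d/(3N)$. For $0<i<N$, let
$$
E_i=\{u*v\mid u\in G^+_{iT},\ v\in G^-_{(N-i)T}\}.
$$
The gluing is injective on pairs of prescribed lengths, so (2.1) and (3.2) give $w(E_i)\ge c^2/K$ for large $T$. By (2.2), every word $z\in E_i$ satisfies
$$
|X(z)-(Nx_-+id)T|\le\frac{dT}3+K.
$$
For large $T$ the right side is less than $dT/2$, so the sets $E_i$ are disjoint. Their words have lengths between $NT$ and $NT+\tau$. Hence (3.1) at $t=0$ yields
$$
(N-1)\frac{c^2}K\le\sum_{j=0}^\tau w(\Omega_{NT+j})\le(\tau+1)L.
$$
Since $N$ is arbitrary, this is impossible. Therefore $x_-=x_+$. $\square$

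### 3.2 Proof of Proposition 2.3

For a nonempty word $z$, let $N_z(u)$ be the number of occurrences of $z$ in $u$, overlaps included.

**Uniqueness.** For all words $u,\xi,v$,
$$
0\le N_z(u\xi v)-N_z(u)-N_z(v)\le|\xi|+|z|.
$$
So Proposition 2.2 applies to $X=N_z$, with the constant $K\mathrm e^{\tau+|z|}$ for $|t|<1$.

Let $F_w(\mathbb Q)=p(w)$. By invariance, $\sum_{u\in\Omega_T}\mathbb Q(u)N_z(u)=(T-|z|+1)\mathbb Q(z)$ for $T\ge|z|$. Lemma 3.1(2) then gives
$$
p(w\mathrm e^{tN_z})\ge F_{w\mathrm e^{tN_z}}(\mathbb Q)=p(w)+t\,\mathbb Q(z),\qquad|t|<1.
$$
Thus $\mathbb Q(z)$ is the derivative of the left side at $t=0$. As $z$ is arbitrary, this determines $\mathbb Q$.

**Existence.** By a diagonal argument, along some sequence $T\to\infty$ the mean frequencies
$$
q_T(z)=\frac1{TZ_T}\sum_{u\in\Omega_T}w(u)N_z(u)\in[0,1]
$$
converge to a limit $\mathbb Q(z)$ for every nonempty $z$. We have $\sum_aN_a(u)=|u|$, and each of $\sum_aN_{za}$ and $\sum_aN_{az}$ differs from $N_z$ by at most $1$. Hence $\mathbb Q$, set equal to $1$ on the empty word, satisfies (1.1). Moreover,
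$$
q_T(z)=\frac1{TZ_T}\sum_{|u|+|v|=T-|z|}w(uzv)\le\frac{K^2w(z)}{TZ_T}\sum_{i+j=T-|z|}Z_iZ_j.
$$
The last sum has at most $T$ terms, and $K\le L$. Lemma 3.1(1) therefore gives
$$
\mathbb Q(z)\le L^5\mathrm e^{-|z|p(w)}w(z).\tag{3.3}
$$
Inserting (3.3) in the definition of $F_w$ gives $F_w(\mathbb Q)\ge p(w)$, and equality follows from Lemma 3.1(2).

Finally, the unique maximizer of the affine function $F_w$ is an extreme point of $\mathcal P_\phi$. The extreme points are the ergodic measures [Wa, Theorem 6.10]. $\square$

### 3.3 Proof of Theorem 2.1

Let $\lambda\in\,]0,1]$ be the least eigenvalue of $\rho$. The positive operator $B=\Phi_v[\mathbf 1]$ satisfies $B\le\operatorname{tr}(B)\mathbf 1\le\lambda^{-1}\mathbb P(v)\mathbf 1$. Applying $\operatorname{tr}(\rho\,\Phi_u[\,\cdot\,])$ gives the first of the inequalities
$$
\mathbb P(uv)\le\lambda^{-1}\mathbb P(u)\mathbb P(v),\qquad
\widehat{\mathbb P}(uv)\le\lambda^{-1}\widehat{\mathbb P}(u)\widehat{\mathbb P}(v).\tag{3.4}
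$$
The second follows because $\Theta(uv)=(\Theta v)(\Theta u)$.

Let $u*v=u\xi v$ with $\xi$ from (C), where we may assume $C_\tau\le1$. For $u,v\in\Omega^+$, put
$$
r=\frac{\mathbb P(u*v)}{\mathbb P(u)\mathbb P(v)},\qquad
\hat r=\frac{\widehat{\mathbb P}(u*v)}{\widehat{\mathbb P}(u)\widehat{\mathbb P}(v)}.
$$
Extending $u$ to $u\xi$ cannot increase its probability, so (3.4) gives $r,\hat r\le\lambda^{-1}$. Assumption (C) says that $r\hat r\ge C_\tau$. Hence $r,\hat r\in[M^{-1},M]$ with $M=(\lambda C_\tau)^{-1}$. Also,
$$
w_\alpha(u*v)=r^{1-\alpha}\hat r^{\alpha}\,w_\alpha(u)w_\alpha(v),\qquad
\sigma(u*v)-\sigma(u)-\sigma(v)=\log(r/\hat r).\tag{3.5}
$$
Take $K=M^2$. By (3.4) and (3.5), $w_\alpha$ is $K$-regular for every $\alpha\in[0,1]$, and $X=-\sigma$ satisfies (2.2).

**Part (1).** By definition, $p(w_\alpha)=e(\alpha)$. Since $\sum\mathbb Q\log\widehat{\mathbb P}=\sum\widehat{\mathbb Q}\log\mathbb P$ on $\Omega_T$, we also have $F_{w_\alpha}=f_\alpha$. Apply Lemma 3.1 and Proposition 2.3.

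**Part (2).** Let $\alpha\in\,]0,1[$. Since $w_\alpha\mathrm e^{-t\sigma}=w_{\alpha+t}$, Proposition 2.2 shows that $e'(\alpha)$ exists. As $f_\alpha(\mathbb Q_\alpha)$ is finite, so are $\varsigma(\mathbb Q_\alpha)$ and $\varsigma(\widehat{\mathbb Q}_\alpha)$. The affine function $\beta\mapsto f_\beta(\mathbb Q_\alpha)$ lies below $e$ on $[0,1]$ and meets it at $\alpha$. Its slope $\varsigma(\mathbb Q_\alpha)-\varsigma(\widehat{\mathbb Q}_\alpha)$ is therefore $e'(\alpha)$. $\square$

### 3.4 Proof of Theorem 2.4

Take $u*v=uv$ and $M=\max(\lambda^{-1},D_0^{-1})$. Assumption (D) passes to $\widehat{\mathbb P}$ by reversal, so again $r,\hat r\in[M^{-1},M]$. For $u,v\in\Omega^+$ and any real $\alpha$, (3.5) now gives both inequalities in (2.1), and also (2.2), with $K=M^{2+2|\alpha|}$. For the remaining pairs, all terms in (2.1) vanish by (3.4). Since $K$ is locally bounded in $\alpha$, the proofs of Parts (1) and (2) above apply on all of $\mathbb R$. $\square$

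## 4 Large deviations: Proof of Theorem 2.5

Once differentiability is known, the argument is standard except for the slopes of $e$ at $0$ and $1$. We treat these first.

**Part (1).** One constant $L$ in Lemma 3.1 serves for all $w_\alpha$ with $\alpha\in[0,1]$. Hence $e_T/T\to e$ uniformly on $[0,1]$, and $e$ is continuous there.

Choose $\alpha_n\downarrow0$ such that $\mathbb Q_{\alpha_n}$ converges to some $\mathbb Q$. By (3.3), $\mathbb Q\le L^5\mathbb P$ on words, so $f_0(\mathbb Q)\ge0=e(0)$. Since also $f_0(\mathbb P)=0$, uniqueness gives $\mathbb Q=\mathbb P$. As $f_0\le0$,
$$
e(\alpha_n)=(1-\alpha_n)f_0(\mathbb Q_{\alpha_n})+\alpha_nf_1(\mathbb Q_{\alpha_n})\le\alpha_nf_1(\mathbb Q_{\alpha_n}).
$$
The upper semicontinuity of $f_1$ now gives $\partial^+e(0)\le f_1(\mathbb P)=-\mathrm{ep}$. By symmetry, $\partial^-e(1)\ge\mathrm{ep}$.

Consequently, for $|s|<\mathrm{ep}$, the maximum
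$$
I_0(s)=\max_{\beta\in[0,1]}(-\beta s-e(\beta))
$$
is attained at some $\alpha\in\,]0,1[$, where $e'(\alpha)=-s$. By the convexity of $e$ it is also the maximum over $\mathbb R$, so $I(s)=I_0(s)$. We may assume that $O$ is nonempty.

*Lower bound.* Take $s\in O$, the corresponding $\alpha$, and $\epsilon>0$ with $]s-\epsilon,s+\epsilon[\,\subset O$. Under the probability $\mathrm e^{-e_T(\alpha)}w_\alpha$ on $\Omega_T$, Chebyshev's inequality bounds the probability of $|\sigma-sT|\ge\epsilon T$ by
$$
\sum_\pm\exp\big(e_T(\alpha\pm t)-e_T(\alpha)\pm tsT-t\epsilon T\big),\qquad t>0.
$$
For a small fixed $t$ this tends to $0$, because $e'(\alpha)=-s$. Since $\mathbb P=\mathrm e^{\alpha\sigma}w_\alpha$, we obtain
$$
\mu_T(O)\ge(1-o(1))\,\mathrm e^{e_T(\alpha)+\alpha(s-\epsilon)T}.
$$
Letting $T\to\infty$ and then $\epsilon\downarrow0$ gives $\liminf T^{-1}\log\mu_T(O)\ge-I(s)$ for every $s\in O$.

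*Upper bound.* The formula for $I_0$ defines a continuous non-increasing function on $\mathbb R$. If $s_*=\sup O$ is finite, then $\inf_OI=I_0(s_*)$. Chebyshev's inequality gives $\mu_T(O)\le\mathrm e^{\beta s_*T+e_T(\beta)}$ for all $\beta\in[0,1]$, and the bound follows. If $s_*=\infty$, the continuity of $e$ gives $\inf_OI=\lim_{s\to\infty}I_0(s)=0$, and the bound is trivial.

**Part (2).** We use the Gärtner–Ellis theorem [DZ, Theorem 2.3.6]: if $\Lambda(t)=\lim T^{-1}\log\int\mathrm e^{Tts}\,\mathrm d\mu_T(s)$ exists, is finite and is differentiable on $\mathbb R$, then $(\mu_T)$ satisfies the large deviation principle with rate $\sup_t(ts-\Lambda(t))$. By Theorem 2.4, it applies with $\Lambda(t)=e(-t)$. $\square$

## References

[BJPP] T. Benoist, V. Jakšić, Y. Pautrat, C.-A. Pillet: On entropy production of repeated quantum measurements I. General theory. Commun. Math. Phys. 357 (2018), 77–123. Theorem numbers refer to arXiv:1607.00162.

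[Bo] R. Bowen: Some systems with unique equilibrium states. Math. Systems Theory 8 (1974), 193–202.

[CFH] Y.-L. Cao, D.-J. Feng, W. Huang: The thermodynamic formalism for sub-additive potentials. Discrete Contin. Dyn. Syst. 20 (2008), 639–657.

[CJPS] N. Cuneo, V. Jakšić, C.-A. Pillet, A. Shirikyan: Large deviations and fluctuation theorem for selectively decoupled measures on shift spaces. Rev. Math. Phys. 31 (2019). arXiv:1712.09038.

[DZ] A. Dembo, O. Zeitouni: *Large Deviations Techniques and Applications.* 2nd ed., Springer, 1998.

[Fe1] D.-J. Feng: The variational principle for products of non-negative matrices. Nonlinearity 17 (2004), 447–457.

[Fe2] D.-J. Feng: Equilibrium states for factor maps between subshifts. Adv. Math. 226 (2011), 2470–2502. arXiv:0909.4250.

[FL] D.-J. Feng, K.-S. Lau: The pressure function for products of non-negative matrices. Math. Res. Lett. 9 (2002), 363–378. arXiv:math/0205028.

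[He] Y. Heurteaux: Estimations de la dimension inférieure et de la dimension supérieure des mesures. Ann. Inst. H. Poincaré Probab. Statist. 34 (1998), 309–338.

[KR] A. Käenmäki, H. W. J. Reeve: Multifractal analysis of Birkhoff averages for typical infinitely generated self-affine sets. J. Fractal Geom. 1 (2014), 83–152. arXiv:1212.5820.

[LL] L. D. Landau, E. M. Lifshitz: *Statistical Physics, Part 1.* 3rd ed., Pergamon, 1980.

[Pa] R. Pavlov: On non-uniform specification and uniqueness of the equilibrium state in expansive systems. Nonlinearity 32 (2019). arXiv:1702.02870.

[Ru] D. Ruelle: *Thermodynamic Formalism.* 2nd ed., Cambridge University Press, 2004.

[Wa] P. Walters: *An Introduction to Ergodic Theory.* Springer, 1982.
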